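\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A maximum principle approach to Dirichlet problems of\\
semilinear elliptic PDEs with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T.~Zhang's existence and uniqueness theorem for the
Dirichlet problem of semilinear elliptic equations with singular coefficients.
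Jensen's inequality and a logarithmic substitution turn the finiteness of the
gauge at one point into a maximum principle. The Fredholm alternative and
Schauder's theorem then produce the solution. Backward stochastic differential
equations, martingale representation and the gauge theorem are not needed.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60H30; secondary 35J25, 31C25.

\noindent\textit{Key words and phrases.} Dirichlet boundary value problems, gauge,
maximum principle, Fukushima's decomposition, weak solutions.

\section{Introduction}

This paper gives a new proof of the main theorem of Zhang \cite[Theorem~5.1]{Z}.
That theorem concerns the problem
\begin{equation}\label{P}
\begin{cases}
\A u=-f(x,u) & \text{in } D,\\
u=\varphi & \text{on } \partial D,
\end{cases}
\end{equation}
in a bounded domain $D\subset\R^d$, $d>2$, for the operator
\begin{equation}\label{A}
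\A u=\tfrac12\Div(a\nabla u)+\ip{b}{\nabla u}-\Div(\hat b u)+qu .
\end{equation}
The matrix $a$ is measurable and uniformly elliptic, and $b$, $\hat b$, $q$ may be
unbounded. The expression \eqref{A} is read through the form
\begin{equation}\label{Q}
Q(u,\psi)=\int_D\Bigl(\tfrac12\ip{a\nabla u}{\nabla\psi}-\ip{b}{\nabla u}\psi
-u\ip{\hat b}{\nabla\psi}-qu\psi\Bigr)dx .
\end{equation}
No sign is imposed on $q-\Div\hat b$, so the classical maximum principle does not
apply. The hypothesis that takes its place is that the \emph{gauge}, the
expectation of a certain exponential functional at the exit time from $D$, is
finite at one point.

Linear problems under such a hypothesis are treated by Chung and Zhao
\cite{ChungZ} for Schr\"odinger operators and by Chen and Zhao \cite{CZh} for
$\hat b=0$. Chen and Zhang \cite{CZ} included the term $\hat b$ by means of time
reversal. Chen, Sun and Zhang \cite{CSZ} allowed nonsymmetric $a$, under a
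smallness condition on an upper bound for $q-\Div\hat b$.

For the semilinear problem, the only earlier proof known to us is the one in
\cite{Z}. It establishes a martingale representation theorem and solves backward
stochastic differential equations (BSDEs), first with deterministic and then with
random terminal time. It identifies their solutions with weak solutions for
$\hat b=0$, using the linear gauge theory of \cite{CZh}. Finally it removes
$\hat b$ by an $h$-transform of the equation. This last step relies on a gradient
estimate in $L^r$, $r>d$, which can fail for measurable $a$; see the discussion in
\cite[Section~1]{CSZ}. BSDE methods for related problems are developed in
\cite{YZ,KR}.

Our proof uses none of these steps. We show directly that the gauge hypothesis
implies a maximum principle for $\A$. This gives uniqueness at once, and it
reduces existence to compactness. The results we quote are four classical facts
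about operators with no $\hat b$ and no $q$. None of them involves a gauge or a
nonlinearity.

Several ingredients come from earlier work. The auxiliary function $v$ through
which the gauge is defined is due to Chen and Zhang \cite{CZ}. Bounding a gauge
from below by Jensen's inequality is a standard device of gauge theory
\cite{ChungZ}. The substitution $\log w$ is the classical logarithmic
transformation; see Fleming \cite{Fl}. Takeda \cite{Ta} derived maximum principles
for symmetric Schr\"odinger forms from the gauge theorem and It\^o's formula.
Chen, Williams and Zhao \cite{CWZ} applied Schauder's theorem to semilinear
equations with singular coefficients. What we add is the argument of
Section~\ref{s3}. For a solution $w$, the divergence term cancels from the equation
for $\log w+v$, and the lower bound on the gauge alone supplies the uniform
integrability that is needed.

The paper is arranged as follows. Section~\ref{s2} fixes the setting, states the
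quoted facts and defines the gauge. Section~\ref{s3} proves the maximum principle.
In Section~\ref{s4} we solve the linear problem and then prove Zhang's theorem,
which is Theorem~\ref{main} below. Section~\ref{s5} is not needed for that proof.
It applies the same method to the gradient-dependent equation with $\hat b=0$ that
serves as an intermediate step in \cite{Z}.

\section{Preliminaries}\label{s2}

Our standing assumptions are those of \cite{Z}. The set $D$ is bounded, open and
connected, and each of its boundary points is regular for Brownian motion. The
matrix $a$ is symmetric, with $\lambda|\xi|^2\le\ip{a\xi}{\xi}\le\Lambda|\xi|^2$
for constants $\lambda,\Lambda>0$, and
\[
|b|^2,\ |\hat b|^2,\ q\in L^p(D)\qquad\text{for some } p>d/2 .
\]
All coefficients are taken to be Borel. Outside $D$ we put $a=\lambda I$,
$b=\hat b=0$ and $q=0$. We fix an open ball $B\supset\bar D$ and write
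\[
L_0=\tfrac12\Div(a\nabla),\qquad L_1=L_0+\ip{b}{\nabla},\qquad
\beta=b-\hat b,\qquad \W=C(\bar D)\cap W^{1,2}_{\loc}(D).
\]

\begin{definition}
For $u\in\W$ and $F\in L^1_{\loc}(D)$, we write $\A u=-F$ if
$Q(u,\psi)=\int_DF\psi\,dx$ for all $\psi\in C_c^\infty(D)$. A \emph{continuous
weak solution} of \eqref{P} is a function $u\in\W$ with $\A u=-f(\cdot,u)$ and
$u|_{\partial D}=\varphi$.
\end{definition}

By mollification, the identity extends to every bounded $\psi\in W^{1,2}(D)$ with
compact support in $D$. Equations for $L_0$ and $L_1$ are understood in the same
weak sense. Membership of the solution in $W^{1,2}(D)$ is settled in
Theorem~\ref{main}.

Let $(X_t,\F_t,P_x)$ be the diffusion generated by $L_0$, which is called $X^0$ in
\cite{Z}, and let $\tau$ be its first exit time from $D$. The martingale part $M$
of $X$ is continuous, with brackets $\int_0^ta_{ij}(X_s)\,ds$. In integrals along
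the path we omit the argument $X_s$.

\subsection{Classical facts}

\begin{itemize}
\item[(F.1)] \emph{H\"older estimate} (\cite[Theorem~3.2]{Tr} and
\cite[Chapter~3]{LU}; see also \cite{St}). For $h\in L^p(B)$ and
$\xi\in L^{2p}(B;\R^d)$, the equation $L_1u=-h+\Div\xi$ has a unique solution in
$W^{1,2}_0(B)$. It satisfies
$\|u\|_{C^\alpha(\bar B)}\le C(\|h\|_p+\|\xi\|_{2p})$, where $\alpha>0$ and $C$ do
not depend on $h,\xi$. The case $b=0$ gives the same for $L_0$.

\item[(F.2)] \emph{Harmonic extension} (\cite[Theorem~1.1]{CZh} with $q=0$; see
also \cite{St}). There is a bounded linear map $H:C(\partial D)\to C(\bar D)$ such
that $H\varphi\in\W$, $L_1H\varphi=0$ in $D$, and $H\varphi=\varphi$ on
$\partial D$.

\item[(F.3)] \emph{Green function} (\cite{LSW,Str}). For every $x\in D$ and Borel
$h\ge0$,
\[
E_x\int_0^\tau h\,ds=\int_DG(x,y)h(y)\,dy,\qquad\text{where}\quad
0<G(x,y)\le C|x-y|^{2-d}.
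\]

\item[(F.4)] \emph{Fukushima's decomposition} (\cite[Sections~5.5 and~5.6]{FOT}).
Let $U\subset D$ be open, and let $\ell\in C(U)\cap W^{1,2}_{\loc}(U)$ satisfy
$L_0\ell=-k$ in $U$ with $k\in L^1_{\loc}(U)$. Then for a.e.\ $x\in U$, $P_x$-a.s.,
for all $t$ before the exit time from $U$,
\[
\ell(X_t)=\ell(x)+\int_0^t\ip{\nabla\ell}{dM}-\int_0^tk\,ds .
\]
\end{itemize}

\subsection{The gauge}

The hypothesis in \cite{Z} involves $\hat M_t\circ r_t$, where
$\hat M_t=\int_0^t\ip{a^{-1}\hat b}{dM}$ and $r_t$ reverses the path at time $t$.
Time reversal determines this quantity only for almost every starting point. Its
meaning under an individual $P_x$ is fixed in \cite[(1.12)]{CZ} and
\cite[Section~5]{Z} as follows. Let $v\in W^{1,2}_0(B)$ solve $L_0v=-\Div\hat b$,
that is,
\begin{equation}\label{v}
\tfrac12\int_B\ip{a\nabla v}{\nabla\psi}\,dx=-\int_B\ip{\hat b}{\nabla\psi}\,dx,
\qquad\psi\in W^{1,2}_0(B).
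\end{equation}
By (F.1), $v$ is H\"older continuous on $\bar B$. Then, for $t\le\tau$,
\begin{equation}\label{rev}
\hat M_t\circ r_t=-\hat M_t+v(X_t)-v(X_0)-\int_0^t\ip{\nabla v}{dM}.
\end{equation}
We adopt the same meaning and use nothing else about time reversal. The next lemma
shows that the integrals in \eqref{rev} exist under every $P_x$, with no further
assumption on $a$.

\begin{lemma}\label{pot}
$\displaystyle\sup_{x\in D}E_x\int_0^\tau
\bigl(1+|b|^2+|\hat b|^2+|q|+|\nabla v|^2\bigr)ds<\infty$.
\end{lemma}

\begin{proof}
The first four terms are handled by (F.3) and H\"older's inequality, since $p>d/2$.
For the last, let $x\in D$ and $2r<\operatorname{dist}(D,\partial B)$. Take
$\psi=\chi^2(v-v(x))$ in \eqref{v}, where $\chi$ is a standard cutoff between
$B(x,r)$ and $B(x,2r)$. This gives Caccioppoli's inequality
\[
\int_{B(x,r)}|\nabla v|^2\,dy
\le C\int_{B(x,2r)}\bigl(r^{-2}|v-v(x)|^2+|\hat b|^2\bigr)dy\le Cr^{d-2+\gamma},
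\]
with $\gamma=\min(2\alpha,2-d/p)>0$. Summing over dyadic annuli, we find that
$\int_D|x-y|^{2-d}|\nabla v(y)|^2dy$ is bounded in $x$. Now apply (F.3).
\end{proof}

In particular, $\tau<\infty$ a.s. For $t\le\tau$ define the additive functional
\begin{equation}\label{Y}
Y_t=v(X_t)-v(X_0)+\int_0^t\ip{a^{-1}\beta-\nabla v}{dM}
+\int_0^t\bigl(q-\tfrac12\ip{a^{-1}\beta}{\beta}\bigr)ds .
\end{equation}
Given a Borel function $V:D\to[0,\infty)$, with no integrability assumed, put
\[
Z_t=\exp\Bigl(Y_t+\int_0^tV\,ds\Bigr),\qquad g(x)=E_x[Z_\tau].
\]
The gauge condition for the pair $(\A,V)$ is
\begin{equation}\label{G}
g(x_0)<\infty\qquad\text{for some } x_0\in D .
\end{equation}

\section{A maximum principle}\label{s3}

\begin{lemma}\label{jensen}
\textup{(i)} There is a constant $C_0$ such that, for every $x\in D$ and every
stopping time $\rho\le\tau$,
\[
Z_\rho\le C_0\,E_x[Z_\tau\mid\F_\rho]\qquad P_x\text{-a.s.}
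\]
\textup{(ii)} If \eqref{G} holds, then $g<\infty$ a.e.\ in $D$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{pot}, the stochastic integral in \eqref{Y}, stopped at $\tau$,
is an $L^2$-bounded martingale. Hence, by the strong Markov property,
\[
E_x[Y_\tau-Y_\rho\mid\F_\rho]\ge-2\|v\|_\infty
-\sup_{y\in D}E_y\int_0^\tau\bigl(|q|+\tfrac12\ip{a^{-1}\beta}{\beta}\bigr)ds
=:-\log C_0 .
\]
Since $V\ge0$, we have $Z_\tau\ge Z_\rho\exp(Y_\tau-Y_\rho)$. The claim follows
from Jensen's inequality for conditional expectations.

(ii) The Markov property gives
$E_{x_0}[Z_t\,g(X_t);\,t<\tau]\le g(x_0)<\infty$ for each $t>0$. As $Z_t>0$, it
follows that $P_{x_0}(g(X_t)=\infty,\ t<\tau)=0$. Integrating in $t$ yields
$\int_{\{g=\infty\}}G(x_0,y)\,dy=0$, and $G(x_0,\cdot)$ is strictly positive.
\end{proof}

\begin{theorem}\label{mp}
Assume \eqref{G}. Let $w\in\W$ and $F\in L^1_{\loc}(D)$ satisfy
\[
\A w=-F\ \text{ in } D,\qquad w\le0\ \text{ on }\partial D,\qquad
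F\le Vw\ \text{ a.e.\ on }\{w>0\}.
\]
Then $w\le0$ in $D$.
\end{theorem}

\begin{proof}
Suppose that the open set $U=\{w>0\}\subset D$ is not empty. On $U$ put
\[
\ell=\log w+v,\qquad\eta=\nabla w/w,\qquad\theta=\eta+a^{-1}\beta .
\]
For $\psi\in C_c^\infty(U)$, test the equation with $\psi/w$, whose gradient is
$(\nabla\psi-\psi\eta)/w$. We get
\[
\int_U\ip{\tfrac12a\eta-\hat b}{\nabla\psi}\,dx=\int_Uk\psi\,dx,
\qquad k=\tfrac12\ip{a\eta}{\eta}+\ip{\beta}{\eta}+q+F/w\in L^1_{\loc}(U).
\]
By \eqref{v}, the left side equals $\frac12\int_U\ip{a\nabla\ell}{\nabla\psi}dx$.
Thus $L_0\ell=-k$ in $U$.

By Lemma~\ref{jensen}(ii) we can choose $x\in U$ such that $g(x)<\infty$ and the
formula in (F.4) holds under $P_x$. Let $0<\varepsilon<w(x)$ and
$\sigma=\inf\{t:w(X_t)\le\varepsilon\}$. Then $\sigma$ is finite, it precedes the
exit time from $U$, and $w(X_\sigma)=\varepsilon$. Add the formula in (F.4) to
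\eqref{Y}. The terms containing $v$ or $q$ cancel, and completing the square
leaves
\[
Y_t+\log\frac{w(X_t)}{w(x)}
=\int_0^t\ip{\theta}{dM}-\frac12\int_0^t\ip{a\theta}{\theta}\,ds
-\int_0^t\frac Fw\,ds,\qquad t\le\sigma .
\]
Since $F/w\le V$ a.e.\ on $U$, and $X$ spends no time in null sets by (F.3), this
implies
\begin{equation}\label{key}
w(x)\,\E_t\le Z_t\,w(X_t),\qquad t\le\sigma,
\end{equation}
where $\E$ is the positive local martingale
\[
\E_t=\exp\Bigl(\int_0^{t\wedge\sigma}\ip{\theta}{dM}
-\frac12\int_0^{t\wedge\sigma}\ip{a\theta}{\theta}\,ds\Bigr).
\]

By \eqref{key} and Lemma~\ref{jensen}(i), every stopping time $\rho\le\sigma$
satisfies
\[
w(x)\,\E_\rho\le C_0\|w\|_\infty E_x[Z_\tau\mid\F_\rho].
\]
As $Z_\tau$ is integrable, the variables $\E_\rho$ are uniformly integrable.
Therefore $E_x[\E_\sigma]=1$. Taking expectations in \eqref{key} at $t=\sigma$ and
using Lemma~\ref{jensen}(i) once more, we obtain
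\[
w(x)\le\varepsilon\,E_x[Z_\sigma]\le\varepsilon\,C_0\,g(x).
\]
Letting $\varepsilon\to0$ contradicts $w(x)>0$.
\end{proof}

\section{Semilinear PDEs with singular coefficients}\label{s4}

Throughout this section, $\varphi\in C(\partial D)$ is fixed.

\subsection{Linear case}

\begin{theorem}\label{lin}
Assume \eqref{G} for some $V\ge0$. For each $h\in L^p(D)$ there is a unique
$Sh\in\W$ with $\A(Sh)=-h$ and $Sh|_{\partial D}=\varphi$. The map
$S:L^p(D)\to C(\bar D)$ is continuous and sends bounded sets to relatively compact
sets.
\end{theorem}

\begin{proof}
Theorem~\ref{mp}, applied to $\pm w$ with $F=0$, shows that
\begin{equation}\label{inj}
w\in\W,\quad\A w=0,\quad w|_{\partial D}=0\qquad\Longrightarrow\qquad w=0 .
\end{equation}
This gives uniqueness.

For $h\in L^p(D)$ and $\xi\in L^{2p}(D;\R^d)$, extended by zero, let $u_B$ be the
solution given by (F.1), and put
\[
R(h,\xi)=u_B|_{\bar D}-H(u_B|_{\partial D}).
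\]
This function lies in $\W$, vanishes on $\partial D$ and solves
$L_1R(h,\xi)=-h+\Div\xi$. By (F.1), (F.2) and the Arzel\`a--Ascoli theorem, $R$ is
a compact linear map into $C(\bar D)$. Hence $Ku=R(qu,\hat bu)$ defines a compact
operator on $C(\bar D)$.

If $w=Kw$, then $w$ satisfies the hypotheses of \eqref{inj}, so $w=0$. By the
Fredholm alternative, $I-K$ has a bounded inverse. Set
\[
Sh=(I-K)^{-1}\bigl(H\varphi+R(h,0)\bigr).
\]
Then $u=Sh$ satisfies $u=Ku+H\varphi+R(h,0)$. So $u\in\W$, $u=\varphi$ on
$\partial D$, and $L_1u=-qu+\Div(\hat bu)-h$, which is the equation $\A u=-h$.
Continuity and compactness of $S$ follow from those of $R$.
\end{proof}

\subsection{Semilinear case}

Let $f:D\times\R\to\R$ be Borel measurable and continuous in its second variable.
Suppose that, for a measurable function $J_1$ and a constant $C$,
\begin{itemize}
\item[(D.1)] $(y_1-y_2)\bigl(f(x,y_1)-f(x,y_2)\bigr)\le-J_1(x)|y_1-y_2|^2$,
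\item[(D.2)] $|f(x,y)|\le C$.
\end{itemize}

\begin{theorem}[Zhang {\cite[Theorem~5.1]{Z}}]\label{main}
Assume \textup{(D.1)}, \textup{(D.2)} and, for some $x_0\in D$,
\begin{equation}\label{ZG}
E_{x_0}\Bigl[\exp\Bigl\{\int_0^\tau\ip{a^{-1}b}{dM}+\hat M_\tau\circ r_\tau
-\frac12\int_0^\tau\ip{a^{-1}\beta}{\beta}\,ds
+\int_0^\tau(q-2J_1)\,ds\Bigr\}\Bigr]<\infty .
\end{equation}
Then \eqref{P} has a unique continuous weak solution $u$. If $\varphi$ extends to
a function in $C(\bar D)\cap W^{1,2}(D)$, then $u\in W^{1,2}(D)$ and the equation
holds for all test functions in $W^{1,2}_0(D)$.
\end{theorem}

\begin{proof}
By (D.1) and (D.2), $J_1(x)\le2C/|y_1-y_2|$ whenever $y_1\ne y_2$. Hence
$J_1\le0$. Put $V=-2J_1\ge0$. In view of \eqref{rev}, condition \eqref{ZG} is
exactly \eqref{G}.

\emph{Uniqueness.} Let $u_1,u_2$ be solutions, and put $w=u_1-u_2$ and
$F=f(\cdot,u_1)-f(\cdot,u_2)$. Then $\A w=-F$ and $w|_{\partial D}=0$. By (D.1),
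$F\le-J_1w\le Vw$ on $\{w>0\}$. Theorem~\ref{mp} gives $u_1\le u_2$, and the
reverse inequality follows by symmetry.

\emph{Existence.} By dominated convergence, $u\mapsto f(\cdot,u)$ is continuous
from $C(\bar D)$ to $L^p(D)$, and its range is bounded. By Theorem~\ref{lin}, the
map $u\mapsto S(f(\cdot,u))$ is therefore continuous on $C(\bar D)$ and has
relatively compact range. Schauder's theorem provides a fixed point, which solves
\eqref{P}.

\emph{Finite energy.} Let $\Phi\in C(\bar D)\cap W^{1,2}(D)$ extend $\varphi$. The
set $D_\varepsilon=\{|u-\Phi|>\varepsilon\}$ is relatively compact in $D$. The
function
\[
\psi=\sgn(u-\Phi)\,(|u-\Phi|-\varepsilon)^+
\]
is bounded uniformly in $\varepsilon$, vanishes off $D_\varepsilon$, and has
gradient $1_{D_\varepsilon}\nabla(u-\Phi)$. Test the equation with $\psi$ and write
$I_\varepsilon=\|\nabla u\|_{L^2(D_\varepsilon)}<\infty$. The Cauchy--Schwarz
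inequality gives $\frac\lambda2I_\varepsilon^2\le C'(1+I_\varepsilon)$, with $C'$
independent of $\varepsilon$. So $I_\varepsilon$ is bounded. Since
$\nabla u=\nabla\Phi$ a.e.\ on $\{u=\Phi\}$, we conclude that $u\in W^{1,2}(D)$.
By Sobolev's inequality, both sides of the weak equation are then continuous in
$\psi\in W^{1,2}_0(D)$.
\end{proof}

\begin{remark}
The proof works equally with $V=-J_1$. Thus $2J_1$ may be replaced by $J_1$ in
\eqref{ZG}, which weakens the hypothesis.
\end{remark}

\begin{remark}
Two points in the statement of \cite[Theorem~5.1]{Z} have been made explicit above.

(a) Continuity of $f$ in $y$ is assumed in \cite[Section~3]{Z} and is not repeated
in the theorem. It cannot be dropped. Take $\A=\frac12\Delta$, $\varphi=0$ and
$J_1=0$, with $f=1$ for $y\le0$ and $f=-1$ for $y>0$. A solution would be
subharmonic on $\{u>0\}$, so $u\le0$. But then $\frac12\Delta u=-1$, which forces
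$u>0$.

(b) The definition of a solution in \cite{Z} asks for $u\in W^{1,2}(D)$. This is
possible only if $\varphi$ has an extension in $C(\bar D)\cap W^{1,2}(D)$, because
$u$ would be one. Some continuous $\varphi$ have no such extension, even on a
ball. Theorem~\ref{main} gives a solution in $W^{1,2}(D)$ whenever an extension
exists, and a solution in $W^{1,2}_{\loc}(D)$ for every continuous $\varphi$.
\end{remark}

\section{Semilinear PDEs with a gradient term}\label{s5}

In this section $\hat b=0$, so that $\A=L_1+q$ and $v=0$. Let $E^1_x$ denote
expectation for the diffusion generated by $L_1$. Let $f(x,y,z)$ be Borel and
continuous in $y$. Suppose that, for a measurable function $k_1$ and constants
$k_2$ and $C$,
\begin{itemize}
\item[(C.1)] $(y_1-y_2)\bigl(f(x,y_1,z)-f(x,y_2,z)\bigr)\le-k_1(x)|y_1-y_2|^2$,
\item[(C.2)] $|f(x,y,z_1)-f(x,y,z_2)|\le k_2|z_1-z_2|$,
\item[(C.3)] $|f(x,y,z)|\le C+C|q(x)|$.
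\end{itemize}

\begin{theorem}\label{grad}
Assume that, for some $x_0\in D$ and $\delta\ge1/\lambda$,
\begin{equation}\label{GG}
E^1_{x_0}\Bigl[\exp\int_0^\tau(2q-2k_1+\delta k_2^2)\,ds\Bigr]<\infty .
\end{equation}
Then, for each $\varphi\in C(\partial D)$, there is a unique $u\in\W$ with
$\A u=-f(\cdot,u,\nabla u)$ and $u|_{\partial D}=\varphi$.
\end{theorem}

\begin{proof}
As before, $k_1\le0$, so $V=-2k_1+\delta k_2^2\ge0$. By Girsanov's formula
\cite{CZh}, \eqref{GG} is condition \eqref{G} for the pair $(L_1+2q,V)$. Let $w$ be
the difference of two solutions, or let $w$ satisfy the hypotheses of \eqref{inj}.
In both cases $w|_{\partial D}=0$ and $\A w=-F$ with
$wF\le-k_1w^2+k_2|w||\nabla w|$. Hence
\[
(L_1+2q)w^2=\ip{a\nabla w}{\nabla w}-2wF\ge-Vw^2 ,
\]
and Theorem~\ref{mp}, applied to $L_1+2q$ and $w^2$, gives $w=0$. This proves
uniqueness. It also proves \eqref{inj}, which was the only use of \eqref{G} in
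Theorem~\ref{lin}. So the map $S$ is available.

On the closed convex set $\mathcal C=\{h\in L^p(D):|h|\le C+C|q|\}$, define
$Th=f(\cdot,Sh,\nabla Sh)\in\mathcal C$. For $h,h'\in\mathcal C$ and $w=Sh-Sh'$,
testing with $\sgn(w)(|w|-\varepsilon)^+$ and letting $\varepsilon\to0$ gives
\[
\|\nabla w\|_{L^2(D)}^2\le C'\bigl(\|w\|_\infty^2+\|w\|_\infty\bigr).
\]
Thus, whenever $Sh_n$ converges uniformly, $\nabla Sh_n$ converges in measure, and
$Th_n$ converges in $L^p$ by (C.3). Together with the properties of $S$, this shows
that $T$ is continuous and has relatively compact range. By Schauder's theorem $T$
has a fixed point $h$, and $u=Sh$ is a solution.
\end{proof}

\begin{remark}
Theorem~4.2 of \cite{Z} is printed with $q$ in place of $2q$ in \eqref{GG}. Its
proof applies \cite[Theorem~3.3]{Z} to $qy+f$, which requires $2q$, and the printed
version is false.

To see this, let $D$ be a ball, $a=I$, $b=0$ and $\varphi=0$. Let $\mu$ be the
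first Dirichlet eigenvalue of $-\frac12\Delta$, with eigenfunction $0<\phi\le1$.
For $k>0$ put
\[
q=\mu-k|\nabla\phi|,\qquad f(x,y,z)=k\,\phi(x)\min(|z|,1),
\]
so that $k_1=0$ and $k_2=k$. Then $\varepsilon\phi$ is a solution for every small
$\varepsilon\ge0$. On the other hand, first order perturbation theory shows that
the lowest Dirichlet eigenvalue of $-\frac12\Delta-q-2k^2$ is $ck+O(k^2)$, where
$c=\int|\nabla\phi|\phi^2/\int\phi^2>0$. For small $k$ it is positive, so the
printed condition holds with $\delta=2$ by \cite[Chapter~4]{ChungZ}.

Theorem~\ref{main} is not affected, since it was proved above under \eqref{ZG} as
printed in \cite{Z}.
\end{remark}

\end{document}
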